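\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sit}[thm]{}
\newtheorem{que}[thm]{Question}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fs}{{\mathfrak s}}
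\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\title{Additive group actions and nested automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification}: 14R20, 14J50, 14L30, 22E65.\\
\mbox{\hspace{11pt}}{\it Key words}: affine variety, ind-group, nested group,
$\Ga$-action, locally nilpotent derivation, semirigid variety}


\begin{document}

\begin{abstract}
We show that a closed connected group of automorphisms of an affine
variety in characteristic zero is an increasing union of algebraic
groups as soon as any finitely many of its $\Ga$-subgroups generate an
algebraic group. In particular, the neutral component of the full
automorphism group is such a union if and only if all $\Ga$-actions on
the variety commute. This confirms in every dimension a conjecture of
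Kovalenko, Perepechko and Zaidenberg.
\end{abstract}

\maketitle
{\footnotesize \tableofcontents}

\section*{Introduction}

In 1964 Ramanujam \cite{Ra} proved that a connected finite dimensional
group of automorphisms of an algebraic variety is an algebraic group.
For an affine variety $X$ the group $\Aut(X)$ is often of infinite
dimension. It is then only an ind-group in the sense of Shafarevich
\cite{Sh}; see \cite{FK} for a modern account. The usual source of
infinite dimension is an action of the additive group $\Ga$. Indeed,
if $\p$ is the corresponding locally nilpotent derivation, then every
$f\in\ker\p$ gives an automorphism $\exp(f\p)$.

Two different kinds of behaviour occur already for surfaces. The
neutral component $\Aut^\circ(\Gm\times\A^1)$ consists of the maps
$$
(x,y)\longmapsto (ax,\;by+q(x)),
$$
where $q$ is a Laurent polynomial. Bounding the exponents in $q$
exhausts it by an increasing sequence of algebraic subgroups.
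Ind-groups with this property are called {\em nested}. On the other
hand $\Aut(\A^2)$ is not nested, since the $\Ga$-actions
$$
(x,y)\longmapsto (x+ty^2,\,y)\qquad\mbox{and}\qquad
(x,y)\longmapsto (x,\,y+tx^2)
$$
lie in no common algebraic subgroup.

A conjecture going back to Kovalenko, Perepechko and Zaidenberg
\cite{KPZ} (see also \cite{PR1, PZ}) predicts that $\Aut^\circ(X)$ is
nested exactly when all $\Ga$-actions on $X$ commute. For a {\em rigid}
variety, that is, one without non-trivial $\Ga$-actions, it says that
$\Aut^\circ(X)$ is a torus. The following is known.

\begin{thm}\label{known} Let $X$ be an affine variety.
\begin{enumerate}
\item[(a)] {\rm (Perepechko-Regeta \cite{PR1})} The subgroup of
$\Aut(X)$ generated by all connected algebraic subgroups is nested if
and only if all $\Ga$-actions on $X$ commute.
\item[(b)] {\rm (Perepechko-Zaidenberg \cite{PZ})} If $X$ is a rigid
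normal surface then $\Aut^\circ(X)$ is a torus.
\end{enumerate}
\end{thm}

For rigid varieties with a large torus action see \cite{AG, BG}.
Nestedness has also been established under assumptions on all elements
of the group: for connected commutative groups in \cite{CRX} (see
\cite{CKRS} for solvable ones), and for $\Aut^\circ(X)$ when each of
its elements is algebraic in \cite{PR2}. The difficulty in the
conjecture is that its hypothesis concerns algebraic subgroups only,
whereas a connected family of automorphisms is not a priori related to
any of them.

We work over an algebraically closed field $k$ of characteristic zero,
and varieties are irreducible. In section 2 we prove the conjecture,
with no restriction on the dimension or the singularities.

\begin{thm}\label{mt}
For an affine variety $X$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\Aut^\circ(X)$ is nested;
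\item[(ii)] any two $\Ga$-actions on $X$ commute;
\item[(iii)] $\Aut^\circ(X)=T\ltimes U$, where $T$ is an algebraic
torus and $U$ is an abelian group consisting of the exponentials of
all locally nilpotent derivations of $\cO(X)$.
\end{enumerate}
\end{thm}

The new implications are (ii)$\Rightarrow$(i) and
(ii)$\Rightarrow$(iii). They come from a criterion that is valid for
an arbitrary affine variety and an arbitrary closed connected subgroup,
whose $\Ga$-subgroups need not commute.

\begin{thm}\label{crit}
Let $X$ be an affine variety and $G\subseteq\Aut(X)$ a closed connected
subgroup. Then $G$ is nested if and only if
\begin{enumerate}
\item[(*)] any finitely many $\Ga$-subgroups of $G$ generate an
algebraic group.\footnote{By \cite{KZ} it is the same to ask that
their derivations generate a Lie algebra of finite dimension. We do
not need this.}
\end{enumerate}
\end{thm}

The criterion applies, for instance, to the neutral components of
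centralizers and of stabilizers of subvarieties. As an application of
Theorem \ref{mt}, the group $\Aut^\circ(X)$ is metabelian and nested
for every affine variety birational to $Y\times\A^1$ with $Y$ not
uniruled (Corollary \ref{bir}).

To prove Theorem \ref{crit} we regard a curve $g$ in $G$ as a
trivialization of the connection $d+g^{-1}dg$ on the infinite
dimensional vector bundle with fiber $\cO(X)$. At infinity this
connection can have poles of any order. We remove from $g$ a factor
lying in a semisimple group, and discard the polar terms lying in a
unipotent radical. The leading coefficient that remains is still
tangent to an algebraic subgroup of $G$ (Proposition \ref{limit}), and
(*) then forces the pole to be simple. A degree count on the complete
curve shows that $g$ acts diagonally on a suitable graded space
associated with $\cO(X)$.

The nilpotency of the leading coefficient at a regular singular point
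is classical in finite rank, see Moser \cite{Mo}. Subgroups arising as
limits along a curve appear, for definable groups, in the work of
Peterzil and Steinhorn \cite{PS}. To compare two $\Gm$-actions we use
the argument with extremal homogeneous components of Flenner and
Zaidenberg \cite{FlZa1, FlZa2}, in a form close to that of \cite{PR1}.

\section{Curves in automorphism groups}

\subsection{Preliminaries: ind-groups and derivations}
We refer to \cite{FK} for ind-groups and to \cite{Fr} for locally
nilpotent derivations. Unmarked tensor products are taken over $k$.

\begin{sit}\label{ind}
Let $X=\Spec A$ be an affine variety of dimension $n$, and fix
generators $a_1,\dots,a_m$ of $A$. We identify $\Aut(X)$ with
$\Aut_k(A)$. For a finite dimensional subspace $W\subseteq A$, the
automorphisms $g$ with $g^{\pm1}(a_i)\in W$ for all $i$ form an affine
algebraic set. Its coordinates are the coefficients of the
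$g^{\pm1}(a_i)$ in a basis of $W$. Closed subsets of these sets are
the {\em algebraic subsets} of $\Aut(X)$. A subgroup is {\em closed}
if it meets every algebraic subset in a closed set, and
{\em algebraic} if it is itself an algebraic subset. Algebraic
subgroups act rationally on $A$. If $W$ contains all $a_i$ then its
stabilizer is algebraic.

A closed connected subgroup $G$ is the union of an increasing sequence
of irreducible algebraic subsets $V_1\subseteq V_2\subseteq\dots$
containing $\id$, such that every algebraic subset of $G$ lies in some
$V_i$ \cite[Sect.\ 1.6, 2.2]{FK}. It is {\em nested} if the $V_i$ can
be chosen to be subgroups.

For a closed subgroup $G$ and a $k$-algebra $R$ we let $G(R)$ be the
union of the sets $Z(R)$, where $Z$ runs through the algebraic subsets
of $G$. This is a group of $R$-automorphisms of $A\otimes R$.
\end{sit}

\begin{defi}\label{int}
Let $G\subseteq\Aut(X)$ be a closed subgroup. A derivation
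$\delta\in\Der A$ is {\em integrable in $G$} if $\delta\in\Lie H$ for
some algebraic subgroup $H\subseteq G$.
\end{defi}

Such a derivation is locally finite, and its semisimple and nilpotent
parts again belong to $\Lie H$. If $\delta$ is locally nilpotent then
$\exp(k\delta)\subseteq G$. If $\delta$ is semisimple with integer
eigenvalues then the $\Gm$-action given by its eigenspace
decomposition takes values in $G$. In the latter case we call $\delta$
a {\em grading in $G$}; we allow $\delta=0$.

\begin{lem}\label{formal}
If $\delta\in\Der A$ and $\exp(\eps\delta)\in G(k[[\eps]])$, then
$\delta$ is integrable in $G$.
\end{lem}

\begin{proof}
By assumption $\exp(\eps\delta)$ is a point of an algebraic subset
$Z\subseteq G$. Hence the elements $\delta^j(a_i)$, $j\ge0$, span a
finite dimensional space $W$, and $\exp(\eps\delta)$ is a point of the
stabilizer of $W$, a linear algebraic group. The Zariski closure of
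this point over $k$ is the smallest algebraic subgroup whose Lie
algebra contains $\delta$ \cite[Ch.\ II]{Ch}. It is contained in $Z$.
\end{proof}

\subsection{Series of subspaces}

\begin{sit}
A {\em series} in a vector space $V$ is an increasing family of
subspaces $V_\alpha$ indexed by ordinals, such that $V_0=0$,
$V_\alpha=\bigcup_{\beta<\alpha}V_\beta$ for limit ordinals $\alpha$,
and $V_\alpha=V$ for large $\alpha$. We put
$$
\gr V:=\bigoplus_\alpha V_{\alpha+1}/V_\alpha\,.
$$
A set $E$ of linear operators is {\em locally finite} if every vector
lies in a finite dimensional subspace stable under all of $E$.
\end{sit}

\begin{lem}\label{ext}
Let $E$ be a finite set of operators on $V$ preserving a series
$(V_\alpha)$.
\begin{enumerate}
\item[(a)] If $E$ is locally finite on $\gr V$ then it is locally
finite on $V$.
\item[(b)] Every eigenvalue of $\delta\in E$ on $V$ is an eigenvalue
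on $\gr V$. If $\delta$ is locally nilpotent on $\gr V$ then it is so
on $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We show by induction that $E$ is locally finite on $V_\alpha$; the
limit step is clear. Given $v\in V_{\alpha+1}$, there is a finite
dimensional subspace $W\subseteq V_{\alpha+1}$ containing $v$ with
$EW\subseteq W+V_\alpha$. Since $E$ is finite, $EW\subseteq W+W'$ for
some finite dimensional $W'\subseteq V_\alpha$. By induction we may
enlarge $W'$ so that it becomes $E$-stable. Then $W+W'$ is $E$-stable.

(b) For an eigenvector $v$ the least $\alpha$ with $v\in V_\alpha$ is
a successor, and so $v$ defines an eigenvector in $\gr V$. The second
assertion follows from this and (a), applied to $\{\delta\}$.
\end{proof}

The next lemma is a form of the triangularity of unipotent groups of
automorphisms; compare \cite{Dai, Sk, Pe}. We include the argument
since we need a canonical series.

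\begin{lem}\label{socle}
Let $R$ be a $k$-domain of finite transcendence degree, and let
$\fu\subseteq\Der R$ be a solvable Lie algebra consisting of locally
nilpotent derivations. Put $R_0=0$,
$$
R_{\alpha+1}:=\{a\in R\,:\,\fu a\subseteq R_\alpha\},
$$
and take unions at limit ordinals. Then $R_\alpha=R$ for large $\alpha$.
\end{lem}

\begin{proof}
It suffices to find some $\fu$-stable series $(V_\alpha)$ in $R$ with
trivial action on its factors, since then $V_\alpha\subseteq R_\alpha$
for all $\alpha$. We use induction on the derived length, the case
$\fu=0$ being clear.

Let $\fa$ be the last non-zero term of the derived series. Choose
$\p_1,\dots,\p_r\in\fa$ forming a basis of the span of $\fa$ over
$\Frac R$, and let $R'$ be their common kernel. They define an action
of $\Ga^r$ on a finitely generated subalgebra of $R$ with fraction
field $\Frac R$, and the general stabilizer of this action is trivial.
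By Rosenlicht's cross section theorem \cite{Ro} an invariant dense
open subset is a trivial $\Ga^r$-torsor. The ideal of its complement
contains a non-zero invariant $f$. Thus there are
$x_1,\dots,x_r\in R[1/f]$ with $\p_i(x_i)=1$ and $\p_i(x_j)=0$ for
$i\ne j$. By the slice theorem
$$
R\subseteq R\otimes_{R'}F=F[x_1,\dots,x_r],\qquad F:=\Frac R',\qquad
\p_i=\p/\p x_i\,.
$$
As $\fa$ is abelian, it is contained in $\sum F\p_i$.

The space $R^{\le d}$ of elements of degree at most $d$ in the $x_i$
is therefore the common kernel of all products of $d+1$ elements of
$\fa$. It is $\fu$-stable because $\fa$ is an ideal. The ring
$\bar R:=\bigoplus_d R^{\le d}/R^{\le d-1}$ embeds in
$F[x_1,\dots,x_r]$, and $\fu/\fa$ acts on it by locally nilpotent
derivations. By induction $\bar R$ has a series with trivial factors.
Intersect this series with each summand $R^{\le d}/R^{\le d-1}$, take
preimages in $R^{\le d}$, and concatenate for $d=0,1,\dots$. This
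gives the required series in $R$.
\end{proof}

\subsection{Limits along a curve}
In this subsection $K$ is the function field of a smooth curve,
$\cO\subseteq K$ is the local ring of one of its points, and $t$ is a
local parameter. For any vector space $V$ we let a derivation of $K$
act on $V\otimes K$ through the second factor.

\begin{prop}\label{limit}
Let $G\subseteq\Aut(X)$ be a closed subgroup and $H\subseteq G$ an
algebraic one. Let $g\in G(K)$ and $\eta\in\Lie H\otimes K$, and let
$\xi\in\Der_kK$ satisfy $\xi(\cO)\subseteq t\cO$ (possibly $\xi=0$).
Assume that the derivation
$$
D:=g^{-1}\circ(\xi+\eta)\circ g
$$
of $A\otimes K$ preserves $A\otimes\cO$. Then its reduction
$\delta\in\Der A$ modulo $t$ is integrable in $G$.
\end{prop}

\begin{proof}
On $K$ the derivation $D$ agrees with $\xi$, so it preserves
$t(A\otimes\cO)$ and $\delta$ is defined. Consider the following
automorphisms of the ring $(A\otimes K)[[\eps]]$:
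$$
\tau:=\exp(\eps\xi),\qquad v:=\exp(\eps(\xi+\eta))\circ\tau^{-1},\qquad
h:=\exp(\eps D)\circ\tau^{-1}.
$$
Both $v$ and $h$ are $K[[\eps]]$-linear. The first satisfies
$$
dv/d\eps=v\circ(\tau\eta\tau^{-1}),\qquad v|_{\eps=0}=\id,
$$
where $\tau\eta\tau^{-1}\in\Lie H\otimes K[[\eps]]$. This equation has
a formal solution in the smooth group $H$, and it determines $v$.
Hence $v\in H(K[[\eps]])$. The automorphism $\tau g\tau^{-1}$ arises
from $g$ by applying the homomorphism $\tau:K\to K[[\eps]]$ to its
coordinates, so it belongs to $G(K[[\eps]])$. It follows that
$$
h=g^{-1}\circ v\circ(\tau g\tau^{-1})\in Z(K[[\eps]])
$$
for some algebraic subset $Z\subseteq G$.

Since $D$ and $\xi$ preserve $A\otimes\cO$, the maps $h^{\pm1}$
preserve $(A\otimes\cO)[[\eps]]$. Thus all coordinates of the point
$h$ lie in $\cO[[\eps]]$, that is, $h\in Z(\cO[[\eps]])$. Reducing
modulo $t$ we get $\exp(\eps\delta)\in Z(k[[\eps]])$, and Lemma
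\ref{formal} applies.
\end{proof}

\begin{rem}
It would not suffice to know that $\delta$ lies in the Lie algebra of
the ind-group $G$. By \cite{FK}, a connected ind-group can contain a
proper closed subgroup with the same Lie algebra.
\end{rem}

\begin{lem}\label{lead}
Let $B$ be a vector space, $g$ a $K$-linear automorphism of
$B\otimes K$, and $\xi=t^l\,d/dt$ with $l\ge1$. Assume that
$D:=g^{-1}\xi g$ preserves $B\otimes\cO$, and let $\delta$ be the
induced operator on $B$.
\begin{enumerate}
\item[(a)] If $l\ge2$ then $\delta$ is locally nilpotent.
\item[(b)] If $l=1$ then $\delta$ is diagonalizable with integer
eigenvalues.
\end{enumerate}
\end{lem}

\begin{proof}
For $b\in B$ write $gb=\sum f_ib_i$, a finite sum with $f_i\in K$ and
$b_i\in B$. For every polynomial $P\in k[z]$,
$$
P(D)b=\sum_i \bigl(P(\xi)f_i\bigr)\,g^{-1}b_i\,.
$$
Take $P=z^N$ in case (a) and $P=\prod_{|j|\le N}(z-j)$ in case (b).
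The Laurent expansion of $f_i$ shows that the order of $P(\xi)f_i$
tends to infinity with $N$. For large $N$ the right hand side thus
lies in $t(B\otimes\cO)$, whence $P(\delta)b=0$.
\end{proof}

\section{Nested subgroups}

\subsection{The group generated by the additive subgroups}

\begin{nota}\label{not}
Until the end of subsection 2.4, $G\subseteq\Aut(X)$ is a closed
connected subgroup satisfying (*). The subgroups generated by finitely
many $\Ga$-subgroups of $G$ form a directed family $\mathcal N$ of
connected algebraic groups. We put
$$
\fn:=\bigcup_{H\in\mathcal N}\Lie H\subseteq\Der A .
$$
This Lie algebra is stable under conjugation by $G$.
\end{nota}

The following Levi decomposition is of a familiar kind, cf.\ \cite{KPZ}.

\begin{lem}\label{levi}
There is a decomposition $\fn=\fs\oplus\fu$ with these properties.
\begin{enumerate}
\item[(a)] $\fs$ is the Lie algebra of a connected semisimple
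algebraic subgroup $S\subseteq G$.
\item[(b)] $\fu$ is a solvable ideal of $\fn$, stable under
conjugation by $G$. It is a directed union of Lie algebras of
unipotent algebraic subgroups of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
A group $H\in\mathcal N$ has no non-trivial characters, so it is a
semidirect product of a semisimple group $S_H$ and its unipotent
radical $U_H$. A torus acting effectively on $X$ has dimension at most
$n$. Hence the rank of $S_H$ is bounded, and so is its dimension.
Choose $H_0$ such that $S:=S_{H_0}$ has maximal dimension.

For every $H\supseteq H_0$ in $\mathcal N$ we then have
$H=S\ltimes U_H$. If $H_0\subseteq H\subseteq H'$, the map
$H\to H'/U_{H'}$ is surjective, whence $U_H\subseteq U_{H'}$. Thus
$\fu:=\bigcup_{H\supseteq H_0}\Lie U_H$ is an ideal complementary to
$\fs$. A nilpotent Lie algebra of vector fields on a variety of
dimension $n$ has derived length at most $n$ \cite{MP}. Therefore
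$\fu$ is solvable. Being the largest solvable ideal of $\fn$, it is
stable under $G$.
\end{proof}

\begin{sit}\label{G1}
Let $(A_\alpha)$ be the series in $A$ attached to $\fu$ by Lemma
\ref{socle}, and put
$$
B:=\gr A .
$$
We use $B$ only as a vector space. The group $G$ preserves the series
and so acts on $B$. Its algebraic subgroups act rationally there,
while $\fu$ acts by zero.

Conjugation defines a homomorphism $G\to\Aut(\fn/\fu)$, which is a
morphism on every algebraic subset. Let $G_1$ be its kernel, a closed
subgroup. It contains the unipotent groups of \ref{levi}(b). Since
$\fn/\fu$ has trivial center,
\begin{equation}\label{P}
\mbox{every locally nilpotent derivation integrable in $G_1$
lies in $\fu$.}
\end{equation}
Moreover, $G_1$ and $\fs$ commute on $B$.
\end{sit}

\subsection{Gradings are central}

\begin{lem}\label{sum}
If $\delta$ is integrable in $G_1$ and $u\in\fu$, then $\delta+u$ is
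integrable in $G_1$.
\end{lem}

\begin{proof}
Let $\delta\in\Lie H$ with $H\subseteq G_1$ algebraic. The
$H$-conjugates of $u$ span a finite dimensional subspace of $\fu$. By
\ref{levi}(b) they generate the Lie algebra of a unipotent algebraic
group $U'\subseteq G_1$. This group is normalized by $H$, and
$\delta+u\in\Lie(HU')$.
\end{proof}

\begin{prop}\label{central}
Let $\delta$ be a grading in $G_1$.
\begin{enumerate}
\item[(a)] Every derivation $\delta'$ integrable in $G_1$ commutes
with $\delta$ on $B$.
\item[(b)] If $C$ is an irreducible curve and $g:C\to G_1$ is a
morphism whose image contains $\id$, then every $g(c)$ commutes with
$\delta$ on $B$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\lambda:\Gm\to G_1$ correspond to $\delta$, and write
$\delta'=\sum\delta'_i$ with $\delta'_i$ homogeneous of degree $i$.
The sum is finite because $A$ is finitely generated. We claim that
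$\delta'_i\in\fu$ for all $i\neq0$. This proves (a), since then
$[\delta,\delta']=\sum i\delta'_i\in\fu$.

Suppose that the highest degree $j$ that occurs is positive. Apply
Proposition \ref{limit} to $G_1$ with $K=k(t)$, $g=\lambda(t)$,
$\xi=0$ and $\eta=t^j\delta'$. Here $D=\sum t^{j-i}\delta'_i$, and so
$\delta'_j$ is integrable in $G_1$. A locally finite homogeneous
derivation of non-zero degree is locally nilpotent. Hence
$\delta'_j\in\fu$ by (\ref{P}), and $\delta'-\delta'_j$ is integrable
in $G_1$ by Lemma \ref{sum}. A lowest component of negative degree is
treated likewise, using $\lambda(t)^{-1}$. The claim follows by
induction on the number of components.

(b) The derivations $\delta(c):=g(c)\,\delta\,g(c)^{-1}$ are gradings
in $G_1$. They span a finite dimensional space $L$, and
$c\mapsto\delta(c)$ is a morphism $C\to L$. By (a), $B$ is a sum of
common eigenspaces for $L$. On each of them the eigenvalue of
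$\delta(c)$ is a regular function of $c$ with values in $\Z$, hence a
constant. Thus $\delta(c)$ and $\delta$ act in the same way on $B$.
\end{proof}

\subsection{Curves act diagonally}

\begin{nota}\label{curve}
Let $C$ be a smooth irreducible affine curve with smooth completion
$\bar C$ and function field $K$. Let $g:C\to G_1$ be a morphism with
$g(c_0)=\id$ for some $c_0\in C$. We regard $g$ as an element of
$G_1(K)$. Every $g(c)$ preserves the $A_\alpha$ and normalizes $\fu$.
Hence $g$ acts on $B\otimes K$ and normalizes $\fu\otimes K$.

For $p\in\bar C$ and $w=\sum f_ib_i\in B\otimes K$, with linearly
independent $b_i\in B$ and non-zero $f_i\in K$, put
$\ord_p w:=\min_i\ord_p f_i$. Since principal divisors have degree
zero, for $w\neq0$ we have
\begin{equation}\label{deg}
\sum_{p\in\bar C}\ord_p w\le0 .
\end{equation}
In case of equality all $f_i$ have the same divisor, so that $w=fb$
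with $f\in K$ and $b\in B$.
\end{nota}

\begin{prop}\label{simple}
Let $t$ be a local parameter at a point $p\in\bar C$. Then the
operator $g^{-1}\circ t\frac{d}{dt}\circ g$ preserves
$B\otimes\cO_p$, and its reduction modulo $t$ is the action on $B$ of
some grading $\delta_p$ in $G_1$. For $p\in C$ one can take
$\delta_p=0$.
\end{prop}

\begin{proof}
We have $g^{-1}\circ\frac d{dt}\circ g=\frac d{dt}+\theta$ with
$\theta\in\Der A\otimes K$. If $p\in C$ then $\theta$ is regular at
$p$, and the assertion is clear.

In general, let $l\ge1$ be the least integer for which there is
$u\in\fu\otimes K$ with
$$
\theta':=t^l\theta+u\in\Der A\otimes\cO_p .
$$
Put $\xi:=t^l\frac d{dt}$ and $\eta:=gug^{-1}\in\fu\otimes K$. By
\ref{levi}(b), $\eta\in\Lie H\otimes K$ for an algebraic subgroup
$H\subseteq G_1$. The derivation
$$
D:=g^{-1}(\xi+\eta)g=\xi+\theta'
$$
preserves $A\otimes\cO_p$. By Proposition \ref{limit} its reduction
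$\delta=\theta'(p)$ is integrable in $G_1$. As $\fu$ annihilates $B$,
the operator induced by $D$ on $B\otimes K$ is $g^{-1}\xi g$, so that
Lemma \ref{lead} applies.

Assume that $l\ge2$. Then $\delta$ is locally nilpotent on $B$, and
hence on $A$ by \ref{ext}(b). By (\ref{P}) it lies in $\fu$. But then
$$
t^{l-1}\theta+\frac{u-\delta}{t}=\frac{\theta'-\delta}{t}
\in\Der A\otimes\cO_p ,
$$
contrary to the choice of $l$.

Thus $l=1$, and $\delta$ is diagonalizable on $B$ with integer
eigenvalues. By \ref{ext}(b) its eigenvalues on $A$ are integers too.
Its semisimple part $\delta_p$ is therefore a grading in $G_1$. The
Jordan decomposition is compatible with passing to subquotients, so
$\delta_p$ and $\delta$ agree on $B$.
\end{proof}

By \ref{central}(a) the gradings $\delta_p$ commute on $B$, and almost
all of them vanish. Hence
$$
B=\bigoplus_\chi B_\chi ,
$$
where $\chi=\sum\chi_p\,p$ runs through the divisors on $\bar C$ and
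$\delta_p$ acts on $B_\chi$ as multiplication by $\chi_p$.

\begin{prop}\label{diag}
If $B_\chi\ne0$ then $g$ acts on $B_\chi\otimes K$ as multiplication
by an invertible regular function $f_\chi$ on $C$.
\end{prop}

\begin{proof}
By \ref{central}(b), $g$ induces an automorphism of $B_\chi\otimes K$.
Let $b\in B_\chi$ be non-zero, and let $p$ and $t$ be as in
\ref{simple}. Write $g^{-1}b=t^e(w_0+tw_1)$ with
$0\neq w_0\in B_\chi$ and $w_1\in B_\chi\otimes\cO_p$. This element is
annihilated by $g^{-1}\circ t\frac d{dt}\circ g$. The coefficient of
$t^e$ gives $(e+\chi_p)w_0=0$, so
$$
\ord_p(g^{-1}b)=-\chi_p .
$$
Since this holds for all non-zero $b\in B_\chi$, the map $g^{-1}$
sends $B_\chi\otimes\cO_p$ into $t^{-\chi_p}(B_\chi\otimes\cO_p)$.
Any non-zero $w\in B_\chi\otimes K$ has the form $t^d(b_0+tb_1)$ with
$0\ne b_0\in B_\chi$ and $b_1\in B_\chi\otimes\cO_p$, and therefore
$\ord_p(g^{-1}w)=\ord_pw-\chi_p$. For $w=gb$ this yields
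$$
\ord_p(gb)=\chi_p .
$$

Applying (\ref{deg}) to $g^{-1}b$ and to $gb$ we obtain $\deg\chi=0$.
Thus equality holds in (\ref{deg}), and $gb=fb'$ with $b'\in B$ and
$\operatorname{div}f=\chi$. The divisor $\chi$ is supported outside
$C$, so we may normalize $f(c_0)=1$. Then $f=:f_\chi$ does not depend
on $b$, and $b'=b$ because $g(c_0)=\id$.
\end{proof}

\subsection{The nestedness criterion}

\begin{proof}[Proof of Theorem \ref{crit}]
If $G$ is nested then finitely many $\Ga$-subgroups lie in an
algebraic group, where they generate a closed subgroup. So (*) holds.

Conversely, assume (*), and let $V\subseteq G$ be an irreducible
algebraic subset containing $\id$. It is enough to show that $V$ lies
in an algebraic subgroup of $\Aut(X)$. Indeed, $V$ then generates a
connected algebraic subgroup of $G$, and we can apply this to the sets
$V_i$ of \ref{ind}.

\smallskip\noindent{\it Step} (1): {\it passing to $G_1$.}
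The image of $V$ in $\Aut(\fn/\fu)$ lies in the neutral component,
which is the quotient of $S$ by its finite center. The pairs
$(v,s)\in V\times S$ having the same image there form a finite \'etale
cover of $V$. Let $\tilde V$ be an irreducible component of this cover
through $(\id,\id)$; it maps onto $V$. The closure $V'$ of
$\{s^{-1}v:(v,s)\in\tilde V\}$ is an irreducible algebraic subset of
$G_1$ containing $\id$, and $V\subseteq S\cdot V'$.

\smallskip\noindent{\it Step} (2): {\it a stable subspace.}
Let $V''\subseteq V'$ be a smooth dense affine open subset, and let
$\gamma$ denote the tautological family of automorphisms over it. The
form $\gamma^{-1}d\gamma$ is an element of
$\Der A\otimes\Omega^1(V'')$, so its values on tangent vectors span a
finite dimensional subspace of $\Der A$. Choose values
$\theta_1,\dots,\theta_r$ spanning it. These derivations preserve the
series $(A_\alpha)$.

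The tangent vector giving $\theta_i$ is tangent at some point $c_0$ to
a smooth irreducible affine curve $C\subseteq V''$. The family
$g(c):=\gamma(c_0)^{-1}\gamma(c)$ is as in \ref{curve}, and
$g^{-1}dg=\gamma^{-1}d\gamma$ on $C$. By Proposition \ref{diag} this
form acts on $B_\chi$ as $df_\chi/f_\chi$. In particular $\theta_i$
acts by a scalar on every $B_\chi$.

Now collect the gradings $\delta_p$ coming from these $r$ curves.
Only finitely many of them are non-zero. On $B$ they commute with each
other by \ref{central}(a), and with $\fs$ by \ref{G1}. Thus $B$ is a
direct sum of rational $S$-modules on each of which all $\theta_i$ are
scalars. Hence the set $E$ consisting of $\theta_1,\dots,\theta_r$ and
a basis of $\fs$ is locally finite on $B$. By \ref{ext}(a) there is a
finite dimensional $E$-stable subspace $W\subseteq A$ containing
$a_1,\dots,a_m$.

\smallskip\noindent{\it Step} (3): {\it conclusion.}
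The connected group $S$ preserves $W$. The subspaces $\gamma(v)W$,
$v\in V'$, lie in a common finite dimensional subspace of $A$, and so
define a morphism from $V'$ to a Grassmannian. Its differential
vanishes on $V''$, because the values of $\gamma^{-1}d\gamma$ preserve
$W$. As the characteristic is zero, this morphism is constant. Since
$\id\in V'$, the set $V'$ preserves $W$. Therefore
$V\subseteq S\cdot V'$ lies in the stabilizer of $W$, which is an
algebraic group.
\end{proof}

\subsection{Varieties with commuting $\Ga$-actions}

\begin{sit}\label{ker}
Recall that the kernel of a non-zero locally nilpotent derivation of
$A$ is factorially closed, algebraically closed in $A$, and of
transcendence degree $n-1$ \cite{Fr}. In particular, of two distinct
such kernels neither contains the other. Two locally nilpotent
derivations with the same kernel are proportional over its fraction
field, and so they commute.
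\end{sit}

\begin{proof}[Proof of Theorem \ref{mt}]
Finitely many commuting $\Ga$-subgroups generate a vector group. Thus
(ii)$\Rightarrow$(i) follows from Theorem \ref{crit}.

Assume (ii), and write $\Aut^\circ(X)$ as an increasing union of
connected algebraic groups $H_i$ as in \ref{ind}. No $H_i$ has a
non-trivial connected semisimple subgroup, so $H_i$ is a semidirect
product of a torus and a vector group $U_i$. Let $T\subseteq\Aut(X)$
be a torus of maximal dimension. For large $i$ it is a maximal torus
of $H_i$, whence $H_i=T\ltimes U_i$. The union $U$ of the $U_i$
consists of the exponentials of all locally nilpotent derivations.
This gives (iii). The implication (iii)$\Rightarrow$(ii) is evident.

The remaining implication (i)$\Rightarrow$(ii) is contained in
\cite{PR1}; here is a short argument. Let $\p_1,\p_2$ be locally
nilpotent derivations that do not commute, so that their kernels are
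distinct. Apply Lemma \ref{levi} to $G=\Aut^\circ(X)$. The elements
$a\in\ker\p_1$ with $a\p_1\in\fu$ form a subspace of finite
codimension in $\ker\p_1$. On the other hand $\ker\p_1\cap\ker\p_2$
has infinite codimension there, since for
$x\in\ker\p_1\setminus\ker\p_2$ it meets $k[x]$ in $k$ only. Hence
there is $a\in\ker\p_1\setminus\ker\p_2$ with $a\p_1\in\fu$. Likewise
there is $b\in\ker\p_2\setminus\ker\p_1$ with $b\p_2\in\fu$.

Starting from $b$, apply alternately $a\p_1$ and $b\p_2$. By factorial
closedness, $\p_1$ annihilates no non-zero multiple of $b$, and $\p_2$
no non-zero multiple of $a$. So the result is never zero. This is
impossible, as both derivations belong to the Lie algebra of one
unipotent algebraic group acting rationally on $A$.
\end{proof}

Condition (ii) can often be checked without knowing the $\Ga$-actions.

\begin{cor}\label{bir}
Let $X$ be an affine variety of dimension $n$. Assume that $k(X)$ has
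a subfield $F\supseteq k$ of transcendence degree $n-1$ which is
\begin{enumerate}
\item[(a)] either the function field of a variety that is not
uniruled,
\item[(b)] or generated by invertible regular functions on $X$.
\end{enumerate}
Then $\Aut^\circ(X)=T\ltimes U$ as in \ref{mt}(iii).
\end{cor}

\begin{proof}
Every non-trivial $\Ga$-action fixes $F$ pointwise. In case (a) its
general orbits would otherwise map to a covering family of rational
curves. In case (b) this holds because units lie in the kernel of
every locally nilpotent derivation. By \ref{ker} all non-zero locally
nilpotent derivations thus have the same kernel, namely the set of
elements of $A$ algebraic over $F$. Hence they commute.
\end{proof}

Recall that the {\em Makar-Limanov invariant} of $X$ is the ring of
regular functions fixed by all $\Ga$-actions. By Theorem \ref{mt} and
\ref{ker}, if it has transcendence degree at least $n-1$ then
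$\Aut^\circ(X)$ acts on it through a torus. Our proof needs (*) to
discard polar terms in \ref{simple}, and it leaves the following open.

\begin{que}
Does $\Aut^\circ(X)$ act on the Makar-Limanov invariant through an
algebraic torus for every affine variety $X$?
\end{que}

\end{document}
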